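\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Characteristic varieties and solvable monodromy}
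\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth quasi-projective variety, all but finitely many rank one local systems with non-zero first cohomology come from pencils, and Dimca computed this cohomology from the multiple fibers. We extend this description to the irreducible local systems, of all ranks at once, whose monodromy factors through a given virtually solvable group of finite Pr\"ufer rank. The total number of exceptions is still finite. Monomial line arrangements show that this range is optimal among classes of virtually solvable groups closed under subgroups, quotients and finite products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth connected complex quasi-projective variety, with fundamental group $G$. By Arapura \cite{A}, each positive dimensional component of the first characteristic variety of $M$ is attached to a pencil $f:M\to S$ onto a curve. Dimca \cite[Theorem 5.3, Corollaries 5.8 and 5.9]{D} showed that the components attached to $f$ consist of characters $\rho$ of the orbifold group $\Gamma_f$. He also showed that, with finitely many exceptions, $\dim H^1(M,\rho)$ is $-\chi(S)$ plus the number of multiple fibers around which $\rho$ is non-trivial. Artal Bartolo, Cogolludo-Agust\'in and Matei \cite{ACM} proved that the exceptions and the isolated points have finite order.

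These results describe $H^1(M,E)$ for the irreducible representations $E$ of the abelian quotient of $G$. Later work treats higher cohomology groups \cite{BW}, the growth of homology in abelian covers \cite{LL}, and the rank one twists of one fixed representation \cite{LS}. In each case the irreducible local systems involved have bounded rank.

The {\it aim} of this paper is to find out how far the description extends to solvable quotients $Q$ of $G$. Such a group usually has irreducible representations of unbounded dimension. The rank one theory can be applied to each finite cover of $M$ separately, but every cover may then bring new exceptions.

Recall that a group has {\it finite rank}, in the sense of Pr\"ufer, if its finitely generated subgroups need a bounded number of generators. Polycyclic groups have finite rank. So do all the finitely generated solvable subgroups of $GL_n(\overline\Q)$, which need not be finitely presented. Our results are the following.

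\medskip

\noindent (a) Let $Q$ be a virtually solvable quotient of $G$ of finite rank. There are finitely many pairs formed by a finite unramified cover $\pi:M'\to M$ and a pencil $f:M'\to S$ with the following property. {\it All but finitely many} irreducible representations $E$ of $Q$ with $H^1(M,E)\ne0$ have the form $\pi_*f^*L$ for one of these pairs, and satisfy
\begin{equation}\label{main}
\dim H^1(M,E)=-\chi(S)\dim L+\sum_c\codim L^{\delta_c}.
\end{equation}
Here $L$ is a representation of $\Gamma_f$, and the $\delta_c$ are loops around the points with multiple fibers. The exceptions have finite monodromy. If the first Betti number of $Q$ does not grow in subgroups of finite index, one can take $M'=M$. See Theorem \ref{thmA}. The case $Q=H_1(M,\Z)$ is the rank one theory.

\medskip

\noindent (b) Consider a class of virtually solvable groups closed under subgroups, quotients and finite products. Statement (a) holds for all $M$ and all $Q$ in the class {\it if and only if} the finitely generated groups in the class have finite rank, see Theorem \ref{thmB}. Otherwise it fails on a line arrangement complement, even if the cover and the pencil may vary with $E$. We also determine the group laws for which (a) holds, see Corollary \ref{corlaw}.

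\medskip

Besides the rank one theory we use one geometric result, the description of the Bieri--Neumann--Strebel invariant of $G$ recalled in Theorem \ref{thmBNS}. For projective $M$ it is due to Delzant \cite{De}, who applied it to solvable quotients. For general $M$ we rely on the preprint of Yuan Liu \cite{L}.

Section 2 recalls what we need on pencils. Section 3 studies the local systems coming from one pencil. Section 4 contains the key step, Proposition \ref{propkey}, which concerns a localization of the Alexander module of $G\to Q$. In section 5 we deduce (a) by induction on the Hirsch length. Section 6 is devoted to (b) and to the examples.

\section{Generalities on pencils}

Representations are complex and finite dimensional, and we identify those of $G$ with local systems on $M$. Thus $H^1(M,E)=H^1(G,E)$.

A {\it pencil} is a surjective morphism $f:M\to S$ onto a smooth curve with connected generic fiber $F$, taken up to isomorphism of $S$. Let $m_c$ be the greatest common divisor of the multiplicities in the divisor $f^*(c)$, and let $C=\{c\mid m_c>1\}$. The orbifold group $\Gamma_f$ is the quotient of $\pi_1(S\setminus C)$ by the relations $\delta_c^{m_c}=1$. The sequence
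$$\pi_1(F)\to G\to\Gamma_f\to1$$
is exact, see \cite[Lemma 3]{CKO} and \cite[proof of Theorem 5.3]{D}. Hence $K_f=\ker(G\to\Gamma_f)$ is finitely generated.

Let $\Pen(M)$ be the set of pencils such that $b_1(S)>0$ and $\Gamma_f$ is not virtually abelian. Equivalently, either $\chi(S)<0$, or $\chi(S)=0$ and $C\neq\emptyset$.

All covers are connected and unramified. Let $M_1\to M$ be a finite cover, with group $G_1\subset G$. By Stein factorization, a pencil $f$ on $M$ {\it lifts} to a pencil $f_1$ on $M_1$, and $K_{f_1}=K_f\cap G_1$. Conversely, suppose that the cover is Galois and that its deck group fixes a pencil $g$ on $M_1$. The deck group then acts on the base of $g$. Passing to the quotients gives a pencil on $M$ whose lift is $g$.

\begin{lem}\label{lemtwo}
If $f\ne g$ are pencils on $M$, then $K_fK_g$ has finite index in $G$.
\end{lem}

\begin{proof}
If $g$ were constant on the generic fibers of $f$, it would factor through $f$, and the connectedness of its generic fiber would give $f=g$. So $g|F$ is dominant. Over a small Zariski open subset $S'$ of the base of $g$, it is a locally trivial fibration whose fiber has finitely many components. Hence $\pi_1(F\cap g^{-1}(S'))$ has finite index image in $\pi_1(S')$, and the latter group maps onto $\Gamma_g$.
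\end{proof}

We use the rank one theory in the following form, see \cite{A}, \cite[Corollaries 4.7 and 5.8]{D} and \cite[Theorem 1]{ACM}.

\begin{thm}\label{thmone}
The set $\Pen(M)$ is finite. Let $\rho$ be a character of $G$ of infinite order with $H^1(G,\rho)\neq0$. Then there is $f\in\Pen(M)$ such that $\rho$ is trivial on $K_f$ and $H^1(\Gamma_f,\rho)\to H^1(G,\rho)$ is bijective.
\end{thm}

The next result is in \cite{De} for $M$ projective, and in \cite[Theorems B and C]{L} in general. The general case was first stated by Rogov \cite{Ro}; see the introduction of \cite{L} for an objection to his proof.

\begin{thm}\label{thmBNS}
Fix a finite symmetric generating set of $G$. Let $\nu:G\to\R$ be a non-zero homomorphism which vanishes on no $K_f$ with $f\in\Pen(M)$. Then any $g\in G$ with $\nu(g)\geq0$ is a product $x_1\cdots x_l$ of generators with $\nu(x_1\cdots x_i)\ge0$ for all $i$. If moreover $\nu(G)\subset\Z$, then $\ker\nu$ is finitely generated.
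\end{thm}

\section{Local systems carried by a pencil}

\begin{definition}
Let $\pi:M'\to M$ be a finite cover and $f$ a pencil on $M'$. An irreducible local system $E$ on $M$ is {\it carried by $f$} if $E\simeq\pi_*f^*L$ for a representation $L$ of $\Gamma_f$ such that the natural injection
$$H^1(\Gamma_f,L)\to H^1(M',f^*L)=H^1(M,E)$$
is bijective.
\end{definition}

If such an $E$ is non-trivial, it satisfies \eqref{main}. This follows from the next lemma, which is the computation of \cite[Corollary 4.7]{D} in arbitrary rank.

\begin{lem}\label{lemdim}
If $L$ is a non-trivial irreducible representation of $\Gamma_f$, then
$$\dim H^1(\Gamma_f,L)=-\chi(S)\dim L+\sum_{c\in C}\codim L^{\delta_c}.$$
\end{lem}

\begin{proof}
Let $j:S\setminus C\to S$ be the inclusion and $\F=j_*L$. A cocycle on $\pi_1(S\setminus C)$ vanishes on $\delta_c^{m_c}$ exactly when its value on $\delta_c$ lies in $(\delta_c-1)L$. Hence $H^1(\Gamma_f,L)=H^1(S,\F)$. We have $H^0(S,\F)=0$. The group $H^2(S,\F)$ vanishes too: either $S$ is affine, or this group is the space of coinvariants of $L$. Finally $\chi(S,\F)=\chi(S\setminus C)\dim L+\sum_c\dim L^{\delta_c}$.
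\end{proof}

In particular, for $\chi(S)<0$ every such $L$ has non-zero cohomology. For $\chi(S)=0$ one must discard those on which all the $\delta_c$ act trivially.

We shall use the following consequence of the theorems of Lie--Kolchin and Clifford. If $E$ is irreducible with infinite virtually solvable monodromy, then some normal subgroup of finite index in $G$, containing the kernel of $E$, acts on $E$ by a sum of characters of infinite order.

\begin{prop}\label{propone}
Let $g$ be a pencil on a finite Galois cover $M_0\to M$, with group $G_0$. Let $H\subset G$ be the stabilizer of $g$, and let $f$ be the pencil to which $g$ descends on the cover with group $H$. Then all but finitely many irreducible $E$ with $E^{K_g}\neq0$ and $H^1(G,E)\ne0$ are carried by $f$. An exception with virtually solvable monodromy has finite monodromy.
\end{prop}

\begin{proof}
The space $E_1=E^{K_g}$ is a sum of isotypic components of the semisimple $G_0$-module $E$. Suppose that $E_1\cap\gamma E_1\neq0$ for some $\gamma\notin H$. Then $E$ has a non-zero vector fixed by $K_gK_{\gamma g}$. By Lemma \ref{lemtwo}, this happens for finitely many $E$, all with finite monodromy.

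Otherwise $E=\bigoplus_{\gamma\in G/H}\gamma E_1$. So $E$ is induced from the irreducible $H$-module $E_1$, and $H^1(H,E_1)=H^1(G,E)\ne0$. Consider the restriction map
$$r:H^1(H,E_1)\to\Hom_H(K_g^{ab},E_1).$$
If $r=0$, all classes vanish on $K_f$ as well, since $K_g$ has finite index in $K_f$. Then $H^1(H,E_1)=H^1(\Gamma_f,E_1^{K_f})$. This forces $E_1^{K_f}=E_1$, and $E$ is carried by $f$. If $r\ne0$, then $E_1$ is a quotient of the finite dimensional $H$-module $K_g^{ab}\otimes\C$, which leaves finitely many possibilities.

Suppose finally that the monodromy is infinite and virtually solvable. Choose $G_1\subset G_0$ of finite index acting on $E_1$ by a sum of characters $\rho$ of infinite order. If $H^1(G_1,\rho)\ne0$, the pencil given by Theorem \ref{thmone} is the lift of $g$, by Lemma \ref{lemtwo}. So all classes vanish on $K_g\cap G_1$, and $r=0$.
\end{proof}

From now on $Q=G/K$ is a virtually solvable quotient, and $\bar R$ denotes the image in $Q$ of a subgroup $R\subset G$. Let $\E(Q)$ be the set of isomorphism classes of irreducible representations $E$ of $Q$ with $H^1(G,E)\neq0$. A {\it $Q$-cover} of $M$ is a cover given by a subgroup of finite index in $Q$. We call $Q$ {\it stable} if all these subgroups have the same first Betti number as $Q$.

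\begin{lem}\label{lemstable}
Assume that $Q$ is stable.

\noindent (i) Let $M_0$ be a Galois $Q$-cover, and let $g\in\Pen(M_0)$ be such that $\bar K_g$ has infinite index in $Q$. Then $g$ is the lift of a pencil in $\Pen(M)$.

\noindent (ii) Any $E\in\E(Q)$ with infinite monodromy is carried by a pencil in $\Pen(M)$.
\end{lem}

\begin{proof}
(i) The group $\bar G_0/\bar K_g$ is infinite, finitely generated and virtually solvable. So it has a subgroup of finite index which maps onto $\Z$. By stability we get a non-zero homomorphism $\nu:G\to\Z$ vanishing on $K_g$. It vanishes on all the conjugates of $K_g$, so the deck group fixes $g$ by Lemma \ref{lemtwo}. Thus $g$ is the lift of a pencil $f$ on $M$. Since $\nu(K_f)=0$ and $\Gamma_g\subset\Gamma_f$, we have $f\in\Pen(M)$.

(ii) On some Galois $Q$-cover $M_0$, the local system $E$ is a sum of characters of infinite order. One of them has non-zero first cohomology, so it is trivial on $K_g$ for some $g\in\Pen(M_0)$. Now apply (i) and Proposition \ref{propone}, with $H=G$.
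\end{proof}

\section{The Alexander module of a solvable quotient}

\subsection{The general setting}\label{setting}
In this section we assume that

\noindent (H1) $Q$ is a non-trivial, torsion free, stable subgroup of $GL_d(\Q)$, with connected solvable Zariski closure;

\noindent (H2) $\bar K_f\ne1$ for all $f\in\Pen(M)$.

\noindent Condition (H2) says that $G\to Q$ factors through no pencil in $\Pen(M)$.

Let $U\subset Q$ be the subgroup of unipotent elements. It contains $[Q,Q]$. Put $N=U\cdot Z(Q)$, a nilpotent normal subgroup, and let $A$ be the center of $N$. We note three facts.

First, every non-trivial normal subgroup of $Q$ meets $A$ non-trivially. Indeed, it is either central, or it meets $U$ and hence $Z(U)$.

Second, the Malcev Lie algebra $\mathfrak n$ of $N$ is the sum of the span of $\log U$ and of a trivial $Q$-module. So $Q$ acts on $\mathfrak n$ through a group with connected solvable Zariski closure. In particular, its non-trivial eigencharacters have infinite order, and a subspace with finite orbit is invariant.

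Third, $A$ embeds in a finite direct sum of copies of $\Z[1/m]$ for some $m$. Hence, if $B_0\subset B\subset A$ are subgroups of the same rank, then $B/B_0$ is the direct sum of a finite group and a divisible group.

Let $R$ be either $G$ or one of the groups $K_f$ with $f\in\Pen(M)$. Put $A_R=A\cap\bar R$, which is non-trivial. Choose finitely many $a_i\in A_R$ which generate every finite quotient of $A_R$, and set
$$s_R=\sum_i(2-a_i-a_i^{-1})\in\Z A.$$
Let $\OO$ be the ring obtained from $\C A$ by inverting all the $Q$-conjugates of all the $s_R$. We study the module
$$W=\OO\otimes_{\Z A}K^{ab},$$
on which $Q$ acts semilinearly.

Let $V$ be a $Q$-module on which $s_G$ is invertible. Then $s_G$ acts on $H^*(A,V)$ both invertibly and by zero. Hence $H^*(Q,V)=0$, and restriction gives
\begin{equation}\label{res}
H^1(G,V)=\Hom_Q(K^{ab},V).
\end{equation}
In particular the natural map $K\to W$ extends to a cocycle $z:G\to W$. Since $[R,K]\subset K\cap R$, we have $s_Rz(K)\subset z(K\cap R)$. Therefore
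\begin{equation}\label{gen}
W=\OO\, z(K\cap R).
\end{equation}
Note that $z(K\cap R)$ is a $Q$-stable additive subgroup of $W$.

Call an irreducible representation $E$ of $Q$ {\it regular} if it has finite image and is non-trivial on each $A_R$. Then $E^{A_R}=0$, so $s_R$ is positive definite for an invariant hermitian form. Thus $E$ is an $\OO$-module. By \eqref{res}, a regular $E\in\E(Q)$ is a quotient of $W$.

\subsection{Two finiteness properties}
For subsets $X\subset Q$ and $w\subset W$, we write $\OO Xw$ for the $\OO$-span of $Xw$, and similarly for other coefficient rings. The compactness argument in the next proof is that of Bieri and Strebel \cite{BS}.

\begin{lem}\label{lemN}
One has $W=\OO Nw'$ for some finite subset $w'\subset W$.
\end{lem}

\begin{proof}
Choose a finite symmetric generating set of $G$ containing generators of each $K_f$ with $f\in\Pen(M)$. Let $w$ be its image under $z$. The cocycle identity reads
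$$z(x_1\cdots x_l)=\sum_i x_1\cdots x_{i-1}z(x_i),$$
so $W=\OO Qw$.

Let $\nu:Q/N\to\R$ be a non-zero homomorphism. We claim that $W=\OO\{\nu\ge0\}w$. If $\nu$ vanishes on some $K_f$, this follows from \eqref{gen}. If not, apply Theorem \ref{thmBNS} to the elements of $K$. Multiplying by an element on which $\nu$ is positive, we get $W=\OO\{\nu>0\}w$. So $w\subset\OO X_\nu w$ for a finite set $X_\nu$ on which $\nu>0$.

Give $(Q/N)\otimes\R$ a euclidean structure, and write $[q]$ for the class of $q\in Q$. By compactness of the sphere, there are finitely many sets $X_\nu$ and a number $\epsilon>0$ such that, for any unit vector $u$, one of these sets satisfies $\langle u,[y]\rangle\le-\epsilon$ for all $y\in X_\nu$. Take $u$ in the direction of $[q]$. Then $qw\subset\OO qX_\nu w$, and $\|[qy]\|^2\le\|[q]\|^2-1$ for all $y\in X_\nu$ as soon as $\|[q]\|$ is large. Hence $W$ is spanned by the sets $qw$ with $\|[q]\|$ bounded. These $q$ lie in finitely many cosets of $N$.
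\end{proof}

In general $N$ is not finitely generated, and $\C N$ is not Noetherian. The next lemma removes this difficulty.

\begin{lem}\label{lemfg}
If $W$ is not a torsion $\C A$-module, then $N$ is finitely generated.
\end{lem}

\begin{proof}
Choose a finitely generated subgroup $A_0\subset A$ of full rank with $N=UA_0$. Let $\K_0\subset\K$ be the fraction fields of $\C A_0\subset\C A$. The extension is algebraic, so $\K=\K_0[A]$. Put $\W=\K\otimes_\OO W\neq0$. By Lemma \ref{lemN}, $\W=\K_0Uw$ for a finite set $w$.

Conjugate $Q$ into the upper triangular matrices over a number field $k$. The entries are integral outside a non-empty finite set of finite places $v$. Let $\bU\supset U$ be the group of unitriangular matrices over the product of the corresponding completions $k_v$. Any compact subset of $\bU$ lies in a compact open subgroup. Taking one entry and one place at a time, we get a $Q$-invariant central series
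$$\bU=\bH_0\supset\bH_1\supset\dots\supset\bH_l=1,\qquad \bH_i/\bH_{i+1}\simeq k_{v_i},$$
where $Q$ acts on the $i$-th factor by a character $\theta_i:Q\to k^*$. We prove by induction on $i$ that
\begin{equation}\label{ind}
\W=\K_0(U\cap\Omega\bH_i)w
\end{equation}
for some compact open subgroup $\Omega\subset\bU$ and some finite set $w$. We know this for $i=0$. Assume it for $i$, and write $\bH=\bH_i$.

Let $\nu=v_i\circ\theta_i:G\to\Z$. There is a finitely generated subgroup $R\subset\ker\nu$ such that $\W=\K_0z(K\cap R)$. Indeed, by \eqref{gen} and the $A$-stability of $z(K\cap R)$, we can take $R=G$ if $\nu=0$, and $R=K_f$ if $\nu$ vanishes on some $K_f$. In the remaining case take $R=\ker\nu$, which contains $K$ and is finitely generated by Theorem \ref{thmBNS}. Let $Y$ be a finite symmetric generating set of $R$, and enlarge $w$ to contain $z(Y)$.

Choose a compact open subgroup $\Omega_1\supset\Omega$ such that, for all $y\in Y$,
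$$y\Omega y^{-1}\subset\Omega_1\quad\text{and}\quad yA_0y^{-1}\subset A_0(A\cap U\cap\Omega_1).$$
Then $y$ maps $\K_0$ into the field $\K_0[A\cap U\cap\Omega_1]$. Since $[\Omega_1:\Omega]$ is finite, $U\cap\Omega_1\bH=(U\cap\Omega\bH)X$ for a finite set $X$.

Let $\bB\subset\bH$ be the preimage of a ball around $0$ in $k_{v_i}$. It is normal in $\bU$. It is also normalized by $R$, because $\nu(R)=0$. Put $U_0=U\cap\Omega\bB$ and $U_1=U\cap\Omega_1\bB$. By \eqref{ind}, we can take the ball so large that
$$\Omega_1\cap\bH\subset\bB,\qquad X\subset\Omega_1\bB,\qquad XYw\subset\K_0U_0w.$$
The first condition gives $\Omega\bH\cap\Omega_1\bB=\Omega\bB$. Together with the second, this yields $U_1=U_0X$. Hence, for $y\in Y$,
$$y(\K_0U_0w)\subset\K_0U_1yw=\K_0U_0Xyw\subset\K_0U_0w.$$
So $\K_0U_0w$ is stable under $R$ and contains $z(Y)$. It therefore contains $z(R)$, and equals $\W$. As $\Omega\bB\subset\Omega'\bH_{i+1}$ for some compact open subgroup $\Omega'$, the induction step is complete.

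For $i=l$, we see that $\W$ is finitely generated over the group algebra $\K_0[U\cap\Omega]$. The entries of the unipotent group $U\cap\Omega$ have bounded denominators, so this group is finitely generated and its group algebras are Noetherian. Let $A_1$ be a finitely generated group with $A_0\subset A_1\subset A$. The field $\K_0[A_1]$ has degree $[A_1:A_0]$ over $\K_0$, and it commutes with $U$. So it splits the Noetherian $\overline\K[U\cap\Omega]$-module $\overline\K\otimes_{\K_0}\W$ into $[A_1:A_0]$ non-zero direct summands. A Noetherian module has finite uniform dimension. Hence $[A_1:A_0]$ is bounded, and $A$ is finitely generated.

Finally, let $Z_j$ be the upper central series of $N$, so that $Z_1=A$. Its factors are torsion free, and $Z_{j+1}/Z_j$ embeds in $\Hom(N,Z_j/Z_{j-1})$. Since $N$ has finite rank, $\Hom(N,\Z)$ is finitely generated. By induction all the factors are finitely generated.
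\end{proof}

\subsection{The key result}
The passage to a minimal infinite quotient in the next proof is inspired by the theory of just infinite modules over polycyclic groups \cite{RW}.

\begin{prop}\label{propkey}
There is a non-zero element $h\in\C A$ which annihilates every regular $E\in\E(Q)$.
\end{prop}

\begin{proof}
Recall that $A$ is central in $N$. If $W$ is a torsion $\C A$-module, Lemma \ref{lemN} shows that one element $h\neq0$ kills $W$, and we are done. So we may assume that $N$ is finitely generated, by Lemma \ref{lemfg}.

The ring $\Lambda=\OO\otimes_{\C A}\C N$ is then Noetherian. So the $\C A$-torsion submodule of $W$, which is $Q$-stable, is killed by one element $h\ne0$. Suppose that some regular $E\in\E(Q)$ is not killed by $h$. Being irreducible, $E$ is a quotient of the torsion free quotient $W'$ of $W$. We derive a contradiction in five steps.

\medskip
\noindent {\it Step 1 (completion).}
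Let $N_1$ be the kernel of the action of $N$ on $E$. It has finite index in $N$ and is normal in $Q$. Let $I\subset\Lambda$ be the ideal generated by the $n-1$ with $n\in N_1$. The algebra $\Lambda/I$ is finite dimensional, hence so are the $Q$-modules $W'/I^jW'$.

The ideal $I$ has a sequence of generators, each central modulo the previous ones. So it has the Artin--Rees property \cite[\S4.2]{MR}: for any $\Lambda$-submodule $W''\subset W'$, one has $I^jW'\cap W''\subset IW''$ for some $j$.

Suppose that $I^eW'=I^{e+1}W'$ for some $e$. Take $1\ne a\in A\cap N_1$ and $W''=(a-1)^eW'$. Then $W''\subset I^jW'$ for all $j$, so $W''=IW''$. But $W''\simeq W'$, and $W'\neq IW'$ because $W'$ maps onto $E$. This contradiction shows that $\widehat W=\varprojlim W'/I^jW'$ is infinite dimensional.

\medskip
\noindent {\it Step 2 (reduction to one variable).}
The group $N_1$ acts unipotently on each $W'/I^jW'$. Hence $\mathfrak n\otimes\C$ acts on $\widehat W$, and on its quotients by closed $Q$-submodules, by topologically nilpotent operators. This action is compatible with that of $Q$.

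Among the infinite dimensional quotients choose one, $V$, for which the image $\mathfrak v$ of $\mathfrak n\otimes\C$ in $\operatorname{End}V$ has least dimension. We have $\mathfrak v\neq0$, since $W'/IW'$ is finite dimensional.

Any non-zero $Q$-stable subspace of $\mathfrak v$ contains an eigenvector $\xi\ne0$, say $q\xi q^{-1}=\rho_\xi(q)\xi$. The character $\rho_\xi$ is trivial on $N$, so $\xi$ commutes with $N$ and with $\mathfrak v$. By minimality, $V/\xi V$ is finite dimensional. So $V$ is a finitely generated $\C[[\xi]]$-module, and its torsion is its largest finite dimensional $Q$-submodule. We divide $V$ by this submodule.

Now $V$ has no non-zero finite dimensional $Q$-submodule, and {\it for every eigenvector $\xi$ it is free of finite positive rank over $\C[[\xi]]$}. The image of $W$ in $V$ is dense, and the $s_R$ act invertibly on $V$.

\medskip
\noindent {\it Step 3 ($\rho_\xi$ has infinite order).}
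By subsection \ref{setting}, it suffices to exclude $\rho_\xi=1$. In that case $Q$ acts $\C[[\xi]]$-linearly. Extend the scalars to an algebraic closure of $\C((\xi))$, a field abstractly isomorphic to $\C$, and take an irreducible quotient $E'$. The $s_R$ are invertible on $E'$, and the map $K\to E'$ is non-zero. So $E'\in\E(Q)$ by \eqref{res}.

For any $e\geq1$, the operator $\xi$ is a linear combination of operators $\log n^e$ with $n\in N_1$. Hence $\xi V\subset\sum_n(n^e-1)V$. As $\xi$ is a non-zero scalar on $E'$, the monodromy of $E'$ is infinite. By Lemma \ref{lemstable}(ii), $E'$ is trivial on some $K_f$. Then $s_{K_f}$ acts on $E'$ by zero, a contradiction.

\medskip
\noindent {\it Step 4 (the pencil attached to $\xi$).}
Let $r$ be the rank of $V$ over $\C[[\xi]]$, and let $\varepsilon$ be a generator of $\bigwedge^rV$. For $q\in Q$ write
$$q\varepsilon=b(q)\,(1+c_\xi(q)\xi+\cdots)\,\varepsilon,\qquad b(q)\in\C^*.$$
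Then $c_\xi(qq')=c_\xi(q)+\rho_\xi(q)c_\xi(q')$, so $c_\xi$ is a cocycle. For $n\in N_1$, the number $c_\xi(n)$ is the coefficient of $\xi$ in the trace of $\log n$. The trace of $\xi$ is $r\xi$. Consequently, for any subgroup $N_2\subset N_1$,
\begin{equation}\label{trace}
\text{if $\xi$ lies in the span of $\log N_2$, then $c_\xi|N_2\neq0$.}
\end{equation}
Taking $N_2=N_1$ shows that $c_\xi$ is not a coboundary. By Theorem \ref{thmone}, there is $f_\xi\in\Pen(M)$ such that $\rho_\xi=1$ and $c_\xi=0$ on $K_{f_\xi}$.

This pencil does not depend on $\xi$. Indeed, let $\xi'$ be another eigenvector. Its determinant over $\C[[\xi]]$ is a non-zero series, of some order $e>0$. The substitution $\xi\mapsto\rho_\xi(q)\xi$ multiplies this series by $\rho_{\xi'}(q)^r$. Hence $\rho_\xi^e=\rho_{\xi'}^r$. This character has infinite order and is trivial on $K_{f_\xi}K_{f_{\xi'}}$. So $f_\xi=f_{\xi'}$ by Lemma \ref{lemtwo}. Call this pencil $f$.

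\medskip
\noindent {\it Step 5 (conclusion).}
The normal subgroup $N_2=N_1\cap\bar K_f$ acts trivially on $V$. Otherwise the span of $\log N_2$ would contain an eigenvector $\xi$, and \eqref{trace} would contradict $c_\xi|K_f=0$.

Since $[Q,\bar K_f]\subset N\cap\bar K_f$, the group $[Q,\bar K_f]$ acts on $V$ through a finite group. So the image $\Phi$ of $K_f$ in $GL(V)$ is polycyclic, and each $\phi\in\Phi$ commutes with a subgroup of finite index in $Q$. Such a $\phi$ is $\C[[\xi]]$-linear. The coefficients of its characteristic polynomial are invariant under $\xi\mapsto\rho_\xi(q)\xi$ for some $\rho_\xi(q)$ of infinite order, so they are constants.

Thus all the elements of $\Phi$ are algebraic over $\C$. As $\Phi$ is a product of finitely many cyclic subgroups, it spans a finite dimensional algebra. Since $K_f$ is finitely generated, the image of $z(K_f)$ in $V$ spans a finite dimensional space. The image of $z(K\cap K_f)$ then spans a finite dimensional $Q$-submodule, which must be zero. By \eqref{gen}, the map $W\to V$ is zero. This is absurd, since its image is dense.
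\end{proof}

\section{Solvable quotients of finite rank}

Laurent's theorem \cite{La} says that the Zariski closure of a set of torsion points in an algebraic torus is a finite union of torsion translates of subtori. Its use in the study of Betti numbers of covers goes back to Sarnak and Adams \cite{SA}.

\begin{prop}\label{propred}
Assume (H1) and (H2). There are finitely many infinite normal subgroups of $Q$ such that every $E\in\E(Q)$ with finite monodromy is trivial on one of them.
\end{prop}

\begin{proof}
The groups $A_R$ account for those $E$ which are not regular. Let $\mathcal X$ be the set of characters of $A$ occurring in the regular $E\in\E(Q)$. It is $Q$-invariant, and its elements have finite order.

Let $A_0\subset A$ be finitely generated of full rank. Consider the Zariski closure of the image of $\mathcal X$ in $\Hom(A_0,\C^*)$. Each of its components is a torsion translate of a subtorus, and the annihilator of this subtorus spans a subspace of $A\otimes\Q$. Let $\mathcal D$ be the set of minimal subspaces so obtained.

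Enlarging $A_0$ gives an isogeny which maps one closure onto the other. So $\mathcal D$ does not depend on $A_0$. Hence $Q$ permutes the finite set $\mathcal D$, and each $D\in\mathcal D$ is $Q$-invariant by subsection \ref{setting}. If $\C A_0$ contains the element $h$ of Proposition \ref{propkey}, the closure is not the whole torus. So each $D\in\mathcal D$ is non-zero.

There is an integer $e\geq1$ such that each $\lambda\in\mathcal X$ is trivial on $(D\cap A_0)^e$ for some $D\in\mathcal D$. The finite quotients of $(D\cap A)/(D\cap A_0)^e$ have a common exponent $e'$. So $\lambda$ is trivial on the infinite normal subgroup $(D\cap A)^{e'}$ of $Q$. The same then holds for any irreducible $E$ containing $\lambda$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thmA}
Let $M$ be a smooth connected complex quasi-projective variety, and let $Q$ be a virtually solvable quotient of $\pi_1(M)$ of finite rank.

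\noindent (i) There are finitely many pencils on finite $Q$-covers of $M$ such that all but finitely many irreducible representations $E$ of $Q$ with $H^1(M,E)\ne0$ are carried by one of them and satisfy \eqref{main}. The exceptions have finite monodromy.

\noindent (ii) If $Q$ is stable, the pencils in $\Pen(M)$ suffice.
\end{thm}

\begin{proof}
We first prove the following claim, for all $M$, by induction on the Hirsch length of $Q$.

\medskip
\noindent {\it Claim. There are finitely many $Q$-covers $M_i$ and pencils $g_i\in\Pen(M_i)$ such that each $E\in\E(Q)$, apart from finitely many with finite monodromy, has $E^{K_{g_i}}\neq0$ for some $i$.}
\medskip

Finitely generated linear groups are residually finite, so we may replace $Q$ by its largest residually finite quotient. A finitely generated, residually finite, virtually solvable group of finite rank is virtually torsion free and linear over $\Q$, see \cite{LR}.

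We may also replace $Q$ by a normal subgroup $Q_0$ of finite index, and $M$ by the corresponding cover. Indeed, the restriction of $E\in\E(Q)$ to $Q_0$ has a summand in $\E(Q_0)$. A given summand occurs in finitely many $E$, and these have finite monodromy if the summand has.

The first Betti numbers of the subgroups of finite index in $Q$ are bounded by the Hirsch length. So we may assume that $Q$ is trivial or satisfies (H1). If $Q$ is trivial, or if (H2) fails, the claim is obvious. Otherwise Lemma \ref{lemstable}(ii) deals with the $E$ of infinite monodromy. By Proposition \ref{propred}, the others factor through finitely many quotients of $Q$ of smaller Hirsch length. The cla follows by induction.

Lifting the $g_i$, we may assume that the covers $M_i$ are Galois. Proposition \ref{propone} and Lemma \ref{lemdim} now give (i). We may discard those $g_i$ for which $\bar K_{g_i}$ has finite index in $Q$, since they account for finitely many $E$, all with finite monodromy. If $Q$ is stable, the remaining $g_i$ are lifts of pencils in $\Pen(M)$ by Lemma \ref{lemstable}(i). This gives (ii).
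\end{proof}

\begin{cor}\label{corbetti}
Let $Q$ be as in Theorem \ref{thmA}, and assume it stable, as one can after a finite cover. For a $Q$-cover $M_1$ and $f\in\Pen(M)$, let $S_{f,1}$ be the base of the lift of $f$ to $M_1$. Then
$$b_1(M_1)-\sum_{f\in\Pen(M)}b_1(S_{f,1})$$
is bounded independently of $M_1$.
\end{cor}

\begin{proof}
Let $G_1=\pi_1(M_1)$. By Shapiro's lemma,
$$b_1(M_1)=\sum_E\dim E^{G_1}\cdot\dim H^1(G,E),$$
the sum being over the irreducible representations of $Q$. The number $b_1(S_{f,1})$ is given by the same sum over the $E$ trivial on $K_f$, with $H^1(\Gamma_f,E)$ in place of $H^1(G,E)$. By Theorem \ref{thmA}(ii) and Lemma \ref{lemtwo}, the terms cancel for all $E$ outside a fixed finite set.
\end{proof}

\section{Line arrangements and quotients of infinite rank}

Fix a prime $p$, and let $C_p$ be the cyclic group of order $p$. Set
$$M=\{(x,y)\in\C^2\mid xy(x^p-1)(y^p-1)(x^p-y^p)\neq0\}.$$
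This is the complement of the full monomial arrangement, which is the arrangement $\mathcal A_p$ of \cite{D} together with the line at infinity.

\begin{prop}\label{propex}
The group $\pi_1(M)$ has a quotient $Q\subset(C_p\wr\Z)^{2p}$ with the following property. For each $n$ prime to $p$, there is $E_n\in\E(Q)$ of rank $n^2$ which is carried by no pencil on any finite cover of $M$.
\end{prop}

\begin{proof}
Let $\pi_n:M_n\to M$ be the cover given by $x=X^n$, $y=Y^n$. Its deck group is $\Delta=\mu_n\times\mu_n$. On $M_n$ consider the multivalued functions
$$u=\left(\frac{1-X^p}{1-Y^p}\right)^{1/p},\qquad v=\frac YX\,u.$$
Let $\lambda$ be the dual of the rank one local system spanned by the branches of $u$, and put $E_n=\pi_{n*}\lambda$. The $\Delta$-conjugates of $\lambda$ ramify along different sets of lines, because $n$ is prime to $p$. So they are distinct, and $E_n$ is irreducible.

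Put $B=\C^*\setminus\mu_p$ and $J=\ker(\pi_1(B)\to\pi_1(\C^*))$. Then $E_n$ is the restriction to $M\subset B\times B$ of an exterior product of two local systems on $B$. On each of them $J$ acts diagonally by $p$-th roots of unity. Moreover
$$\pi_1(B)/[J,J]J^p\simeq (C_p)^p\wr\Z\subset(C_p\wr\Z)^p.$$
So all the $E_n$ factor through one quotient $Q\subset(C_p\wr\Z)^{2p}$.

The functions
$$u^p-1=\frac{Y^p-X^p}{1-Y^p},\qquad v^p-1=\frac{Y^p-X^p}{X^p(1-Y^p)}$$
are units on $M_n$. Hence
$$\alpha=\frac{du}{u^p-1},\qquad\beta=\frac{dv}{v^p-1}$$
are closed $\lambda$-valued forms on $M_n$. They define closed $E_n$-valued forms $\omega_1,\omega_2$ on $M$. We have $p\alpha=\sum_{\eta\in\mu_p}\eta\, d\log(u-\eta)$, and similarly for $\beta$. Thus, on a finite cover of $M$, the components of the $\omega_i$ are linear combinations of logarithmic differentials of units. Such a combination, or its restriction to a curve, is exact only if it is zero. In particular $H^1(M,E_n)\ne0$.

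Suppose that $E_n=\pi_*f^*L$ is carried by a pencil $f$ on a cover $M'$. View the $\omega_i$ as $f^*L$-valued forms on $M'$. Their classes vanish on the generic fibers of $f$, so by the previous remark the forms themselves vanish there. Their components are therefore multiples of $df$. Locally on $M$, the dual $E_n^\vee$ is a direct sum of copies of $(f^*L)^\vee$. Hence it is spanned by flat sections $e$ such that
\begin{equation}\label{wedge}
\langle e,\omega_1\rangle\wedge\langle e,\omega_2\rangle=0.
\end{equation}

We compute near $X=Y=0$, with the branch $u(0,0)=1$. A flat section is a vector $e=(e_t)_{t\in\Delta}$, and
$$\langle e,\omega_1\rangle=\sum_te_t\,t^*\alpha,\qquad \langle e,\omega_2\rangle=\sum_te_t\,t^*\beta.$$
Use the coordinates $X$ and $s=Y/X$. At a generic point of $X=0$, the forms $\alpha-dX/X$ and $\beta$ are holomorphic, and $\beta$ restricts to $ds/(s^p-1)$ on $X=0$. For $\tau\in\mu_n$, let $c_\tau$ be the sum of the $e_t$ over the $t=(t_1,t_2)$ with $t_2/t_1=\tau$. Taking the residue of \eqref{wedge} along $X=0$ gives
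$$\Big(\sum_\tau c_\tau\Big)\cdot\sum_\tau c_\tau\frac{\tau\,ds}{\tau^ps^p-1}=0.$$
The $n$ forms in the second sum have disjoint sets of poles, so they are linearly independent. Whichever factor vanishes, we get $\sum_te_t=\sum_\tau c_\tau=0$. Thus the solutions of \eqref{wedge} lie in a hyperplane, a contradiction.
\end{proof}

It follows that the range of Theorem \ref{thmA} is optimal in the following sense.

\begin{thm}\label{thmB}
Let $\mathcal C$ be a class of virtually solvable groups closed under subgroups, quotients and finite direct products. The following are equivalent.

\noindent (i) The finitely generated groups in $\mathcal C$ have finite rank.

\noindent (ii) The conclusion of Theorem \ref{thmA}(i) holds for every smooth connected quasi-projective variety and every quotient $Q\in\mathcal C$ of its fundamental group.

\noindent (iii) For every line arrangement complement and every quotient $Q\in\mathcal C$ of its fundamental group, all but finitely many $E\in\E(Q)$ are carried by some pencil on some finite cover.
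\end{thm}

\begin{proof}
Theorem \ref{thmA} shows that (i) implies (ii), and (ii) clearly implies (iii). By Kropholler \cite{Kr}, a finitely generated solvable group of infinite rank has a subquotient $C_p\wr\Z$ for some prime $p$. So if (i) fails, $\mathcal C$ contains the group $Q$ of Proposition \ref{propex}, and (iii) fails.
\end{proof}

Rank one local systems are the irreducible ones whose monodromy satisfies the law $[a,b]=1$. We can say exactly which laws may replace it.

\begin{cor}\label{corlaw}
Fix a group law, and consider on each variety the irreducible local systems whose monodromy group satisfies it. The conclusion of Theorem \ref{thmA}(i) holds for this family on every smooth connected quasi-projective variety if and only if the law fails in $C_p\wr\Z$ for every prime $p$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{propex}. If it holds, then every finitely generated residually finite group satisfying the law is virtually nilpotent, by Groves \cite{Gr} and Burns--Medvedev \cite{BM}. This applies to the image $Q$ of the fundamental group in the product of all the monodromy groups considered. Now use Theorem \ref{thmA}.
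\end{proof}

\begin{rk}
Theorem \ref{thmB} is a statement about classes. An individual quotient of infinite rank can satisfy the conclusion of Theorem \ref{thmA}(i). By Proposition \ref{propone}, this happens whenever it factors through some $\Gamma_f$. We do not classify such quotients.
\end{rk}

The local systems $E_n$ above have more cohomology than any single pencil provides. In our last example no pencil provides any.

\begin{ex}(An extended MacLane arrangement)
Take $p=3$ and put the line $x=y$ back, that is, let
$$M^\circ=(B\times B)\setminus\{x^2+xy+y^2=0\}.$$
Then $E_n$ extends to $M^\circ$, and $\lambda$ extends to the corresponding cover $M_n^\circ$. For $n=1$, apart from the two axes, this is the extended MacLane arrangement of \cite{AFG} with a character of order three.

We first show that $\dim H^1(M^\circ,E_n)=1$. The residues of $\alpha$ and $\beta$ along $X=Y$ agree, so $\alpha-\beta$ gives a non-zero class. On the other hand, put $B_n=\C^*\setminus\mu_{3n}$. Then $M_n^\circ$ is obtained from $B_n\times B_n$ by removing disjoint graphs $Y=sX$. The local system $\lambda=\lambda_0\boxtimes\lambda_0^{-1}$ has no first cohomology on $B_n\times B_n$, and it is trivial on just two of these graphs, those with $s^2+s+1=0$. The Gysin sequence therefore identifies $H^1(M_n^\circ,\lambda)$ with the kernel of a map $\C^2\to H^2(B_n\times B_n,\lambda)$. Up to an automorphism, the class of either graph is the natural map $H^1_c(B_n,\lambda_0)\to H^1(B_n,\lambda_0)$. This map has rank one, since $\lambda_0$ ramifies at exactly three points. So the kernel is a line.

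Suppose that $E_n$ is carried by a pencil on a cover of $M^\circ$. As before, the form $\gamma_e=\sum_te_t\,t^*(\alpha-\beta)$ then has algebraic leaves for a spanning set of vectors $e$. Choose such an $e$ with $a=\sum_te_t\neq0$, and choose $\tau$ with $c_\tau\ne0$. The form $\gamma_e$ has residue $a$ along $X=0$. It has residue $b=c_\tau(1-\zeta)/3$ along $\tau s=\zeta$, for each primitive cube root of unity $\zeta$. For one of the two roots, $b/a$ is not real. Near the corresponding crossing,
$$\gamma_e=a\,d\log X'+b\,d\log(\tau s-\zeta),$$
where $X'$ is $X$ times a unit. So a leaf meets a curve $s=\mathrm{const}$ in infinitely many points, and it cannot be algebraic.

Thus $M^\circ$ has infinitely many irreducible local systems $E_n$ with finite metabelian monodromy and non-zero first cohomology, such that $H^1(\Gamma_f,L)=0$ whenever $E_n\simeq\pi_*f^*L$.
\end{ex}

\begin{thebibliography}{99}

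\bibitem{A} D. Arapura, Geometry of cohomology support loci for local systems I, J. Algebraic Geom. 6 (1997), 563--597.

\bibitem{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'in, D. Matei, Characteristic varieties of quasi-projective manifolds and orbifolds, Geom. Topol. 17 (2013), 273--309.

\bibitem{AFG} E. Artal Bartolo, V. Florens, B. Guerville-Ball\'e, A topological invariant of line arrangements, arXiv:1407.3387.

\bibitem{BS} R. Bieri, R. Strebel, Valuations and finitely presented metabelian groups, Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{BW} N. Budur, B. Wang, Cohomology jump loci of quasi-projective varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 227--236.

\bibitem{BM} R. G. Burns, Yu. Medvedev, Group laws implying virtual nilpotence, J. Aust. Math. Soc. 74 (2003), 295--312.

\bibitem{CKO} F. Catanese, J. Keum, K. Oguiso, Some remarks on the universal cover of an open K3 surface, Math. Ann. 325 (2003), 279--286.

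\bibitem{De} T. Delzant, L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes, Math. Ann. 348 (2010), 119--125.

\bibitem{D} A. Dimca, Characteristic varieties and constructible sheaves, arXiv:math/0702871.

\bibitem{Gr} J. R. J. Groves, Varieties of soluble groups and a dichotomy of P. Hall, Bull. Austral. Math. Soc. 5 (1971), 391--410.

\bibitem{Kr} P. H. Kropholler, On finitely generated soluble groups with no large wreath product sections, Proc. London Math. Soc. 49 (1984), 155--169.

\bibitem{La} M. Laurent, \'Equations diophantiennes exponentielles, Invent. Math. 78 (1984), 299--327.

\bibitem{LR} J. C. Lennox, D. J. S. Robinson, {\it The Theory of Infinite Soluble Groups}, Oxford Univ. Press, 2004.

\bibitem{LL} F. Li, Yongqiang Liu, The homology growth for finite abelian covers of smooth quasi-projective varieties, arXiv:2311.11593.

\bibitem{LS} Yongqiang Liu, A. I. Suciu, Twisted homology jump loci, twisted Alexander polynomials, and $\Sigma$-invariants, arXiv:2605.28595.

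\bibitem{L} Yuan Liu, A Lefschetz alternative for real characters on smooth quasi-projective varieties, arXiv:2611.11195.

\bibitem{MR} J. C. McConnell, J. C. Robson, {\it Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{RW} D. J. S. Robinson, J. S. Wilson, Soluble groups with many polycyclic quotients, Proc. London Math. Soc. 48 (1984), 193--229.

\bibitem{Ro} V. Rogov, The Bieri--Neumann--Strebel sets of quasi-projective groups, arXiv:2408.06250.

\bibitem{SA} P. Sarnak, S. Adams, Betti numbers of congruence groups, Israel J. Math. 88 (1994), 31--72.

\end{thebibliography}

\end{document}
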